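\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\gr}{\gamma_{\mathrm{gr}}}
\newcommand{\grt}{\gamma^{t}_{\mathrm{gr}}}
\DeclareMathOperator{\vrk}{vrk}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Bip}{Bip}
\DeclareMathOperator{\Cob}{Cob}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}{Definition}

\begin{document}

\title{Visible Rank and the Product Conjectures for Grundy Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Grundy domination number $\gr(G)$ is the length of a longest sequence of vertices of $G$ in which every vertex dominates something that its predecessors do not. Bre\v{s}ar et al.\ conjectured in 2016 that $\gr$ is multiplicative under the strong product. A companion conjecture says that the total version of $\gr$ is multiplicative under the direct product. We disprove both conjectures. Our starting point is that the two parameters are instances of the \emph{visible rank} of Alrabiah and Guruswami~\cite{AG21}, and that the two graph products are instances of their tensor product.

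\smallskip
For every graph $G$, we show that $\sup_H \gr(G\boxtimes H)/\gr(H)$ equals the fractional rectangle cover number of the closed neighborhood matrix of $G$. This characterizes the graphs that satisfy the conjecture against all $H$. Every cycle of length at least four violates it, and so does almost every graph. We also show that $\gr(G \boxtimes G)$ can be exponential in $\gr(G)$, which is the fastest possible growth.

\smallskip
Finally, we prove that no algorithm decides whether a given graph satisfies $\gr(G^{\boxtimes m})=\gr(G)^m$ for all $m$, even when $\gr(G)=3$. The formula, the exponential gap and the undecidability all carry over to the direct product.
\end{abstract}

\section{Introduction}

A dominating set of a graph can be built greedily, by repeatedly choosing a vertex that dominates something new. Grundy domination asks how long this procedure can last. It was introduced in~\cite{BGMRR14}, its total version appeared in~\cite{BHR16}, and both are closely tied to zero forcing and to minimum rank problems~\cite{Lin19}.

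Here are the definitions. All graphs are finite and simple, and $N(v)$ and $N[v]$ are the open and closed neighborhoods of $v$. The \emph{Grundy domination number} $\gr(G)$ is the largest $k$ for which there are vertices $v_1,\dots,v_k$ with
\[
N[v_p]\setminus \big(N[v_1]\cup\dots\cup N[v_{p-1}]\big)\neq\varnothing \qquad\text{for every } p .
\]
Using open neighborhoods instead gives the \emph{Grundy total domination number} $\grt(G)$, which we consider only for graphs without isolated vertices. The \emph{strong product} $G\boxtimes H$ and the \emph{direct product} $G\times H$ have vertex set $V(G)\times V(H)$. In the first, $N[(u,v)]=N[u]\times N[v]$. In the second, $N((u,v))=N(u)\times N(v)$.

Sequences in two factors can be combined lexicographically, so both parameters are super-multiplicative. The \emph{strong product conjecture} of Bre\v{s}ar, Bujt\'as, Gologranc, Klav\v{z}ar, Ko\v{s}mrlj, Patk\'os, Tuza and Vizer~\cite{B+16} asserts that one can never do better:
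\begin{equation}\label{eq:strong}
\gr(G\boxtimes H)=\gr(G)\,\gr(H)\qquad\text{for all } G,H.
\end{equation}
The same authors, together with Marc~\cite{B+21}, later posed the \emph{direct product conjecture}:
\begin{equation}\label{eq:direct}
\grt(G\times H)=\grt(G)\,\grt(H)\qquad\text{for all } G,H.
\end{equation}

Progress has mostly come from finding graphs $G$ that satisfy the identity against every $H$. For~\eqref{eq:strong}, this was done for caterpillars in~\cite{B+16} and for all forests by Bell, Driscoll, Krop and Wolff~\cite{BDKW21}. For~\eqref{eq:direct}, it was done for trees in~\cite{B+21}. To our knowledge, no counterexample to either conjecture was known.\footnote{A preprint~\cite{HS22} announced a proof of~\eqref{eq:strong}. We understand that it was withdrawn, and the examples below rule out any such proof.} We show that both conjectures are false, and we determine exactly which $G$ satisfy them against every $H$.

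\subsection{Dominating sequences and visible rank}

Our method comes from coding theory. A \emph{stencil} is a matrix with entries $0$ and $\star$. Its \emph{visible rank} is the size of a largest square submatrix that can be permuted into triangular form with $\star$'s on the diagonal. Alrabiah and Guruswami~\cite{AG21} used this quantity to bound the redundancy of codes with locality. They found that a tensor power of a stencil can contain a large triangular submatrix that is not a product of triangular submatrices, and that this yields much better bounds.

Let $N_G$ and $A_G$ be the stencils whose columns mark the closed and the open neighborhoods of $G$. Then $\gr(G)=\vrk(N_G)$ and $\grt(G)=\vrk(A_G)$, and the strong and direct products become tensor products. The two conjectures therefore say that the phenomenon of~\cite{AG21} never occurs for these symmetric stencils. We will see that symmetry offers no protection against it.

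\subsection{Products with a fixed factor}

A \emph{rectangle} of a stencil $A$ is a submatrix consisting entirely of $\star$'s. The \emph{fractional cover number} $\cov(A)$ is the least total weight of a nonnegative weighting of the rectangles that covers every $\star$ with weight at least $1$. Our main theorem is the following formula.

\begin{theorem}\label{thm:formula}
For every graph $G$ (without isolated vertices, in the second identity),
\[
\sup_H\frac{\gr(G\boxtimes H)}{\gr(H)}=\cov(N_G)
\qquad\text{and}\qquad
\sup_H\frac{\grt(G\times H)}{\grt(H)}=\cov(A_G).
\]
In particular, $G$ satisfies~\eqref{eq:strong} for all $H$ if and only if $\gr(G)=\cov(N_G)$, and it satisfies~\eqref{eq:direct} for all $H$ if and only if $\grt(G)=\cov(A_G)$.
\end{theorem}

The graphs $H$ in the proof are explicit and connected. They give counterexamples in which one factor is very simple.

\begin{corollary}\label{cor:examples}
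Both conjectures are false. More precisely:
\begin{enumerate}
\item[(a)] There is an explicit graph $H$ with $\gr(C_4)\gr(H)\le 504$ and $\gr(C_4\boxtimes H)\ge 507$.
\item[(b)] There is an explicit graph $H$ with $\grt(K_3)\grt(H)\le 1000$ and $\grt(K_3\times H)\ge 1014$.
\item[(c)] Every cycle of length at least $4$ violates~\eqref{eq:strong} for some $H$.
\item[(d)] With probability tending to $1$, the random graph $G(n,1/2)$ violates each of~\eqref{eq:strong} and~\eqref{eq:direct} by a factor $\Omega(n/\log^2 n)$ for some $H$.
\end{enumerate}
\end{corollary}

\subsection{The size of the gap}

One might hope to rescue the conjectures up to a constant factor, or up to a polynomial. This also fails, even for equal factors. Logarithms are to base $2$.

\begin{theorem}\label{thm:gap}
For every $n\ge 2$ there are graphs $G$ and $G'$ on $2n$ vertices with
\[
\gr(G)\le 4\log n+3,\quad \gr(G\boxtimes G)\ge n,
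\qquad
\grt(G')\le 8\log n+2,\quad \grt(G'\times G')\ge 2n .
\]
\end{theorem}

Proposition~\ref{prop:limits} gives the corresponding upper bounds. Together they show that the largest value of $\gr(G\boxtimes H)$ subject to $\gr(G),\gr(H)\le k$ is $2^{\Theta(k)}$. They also show that the largest ratio between the two sides of~\eqref{eq:strong}, for factors on at most $n$ vertices, is $n^{1-o(1)}$. The same holds for~\eqref{eq:direct}.

\subsection{Higher powers}

Many graphs do satisfy $\gr(G^{\boxtimes m})=\gr(G)^m$ for all $m$. This happens, for instance, whenever the $\star$'s of $N_G$ can be replaced by nonzero field elements so that the resulting matrix has rank $\gr(G)$. In contrast with Theorem~\ref{thm:formula}, the graphs with this multiplicativity property have no effective description.

\begin{theorem}\label{thm:undecidable}
No algorithm decides, given a graph $G$ with $\gr(G)=3$, whether $\gr(G^{\boxtimes m})=3^m$ for all $m$. Likewise, no algorithm decides, given $G$ with $\grt(G)=6$, whether $\grt(G^{\times m})=6^m$ for all $m$.
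\end{theorem}

Hence the first power at which multiplicativity fails is not bounded by any computable function of the number of vertices.

\subsection{Connections and related work}

\noindent\textbf{Tensor powers of stencils.}
Theorem~\ref{thm:gap} is the result closest to~\cite{AG21}. It adapts their random stencil, and the diagonal they find in its tensor square, to the setting of graphs. Similar gaps for the independence number are due to Alon and Orlitsky~\cite{AO95} and Alon and Lubetzky~\cite{AL06}. Theorems~\ref{thm:formula} and~\ref{thm:undecidable} need different constructions.

\smallskip\noindent\textbf{Fractional covers.}
Theorem~\ref{thm:formula} is modeled on Rosenfeld's theorem~\cite{Ros67}, which uses a linear program to characterize the graphs whose independence number is multiplicative against every other graph. Fractional rectangle covers are standard in communication complexity~\cite{KKN95}. The upper bound in Theorem~\ref{thm:formula} is a fractional form of the covering arguments used for the known positive cases, such as the biclique covers in~\cite{B+21}. The new part is the lower bound.

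\smallskip\noindent\textbf{Minimum rank.}
Lin~\cite{Lin19} related the Grundy domination parameters to variants of zero forcing and bounded them by minimum ranks. In the language of~\cite{AG21}, this is the bound given by an algebraic witness. We use a version of it over group algebras.

\smallskip\noindent\textbf{Matroids and the word problem.}
The stencil behind Theorem~\ref{thm:undecidable} is a point--line pattern of a partial Dowling geometry. K\"uhne and Yashfe~\cite{KY22} used such geometries to encode the word problem in questions of matroid representability. B\'erczi et al.~\cite{BGILPS25} showed that repeated matroid tensor products with the three-point line detect representability over skew fields, and deduced an undecidability result. The three-point line plays a similar auxiliary role for us. Our additional task is to produce an actual triangular submatrix, which we obtain from a van Kampen diagram and Euler's formula.

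\subsection{Organization}
Section~\ref{sec:stencils} sets up the translation between graphs and stencils. Section~\ref{sec:formula} proves Theorem~\ref{thm:formula} and Corollary~\ref{cor:examples}. Section~\ref{sec:gap} proves Theorem~\ref{thm:gap}, and Section~\ref{sec:powers} proves Theorem~\ref{thm:undecidable}. We close with some questions in Section~\ref{sec:further}.

\section{Graphs and their stencils}\label{sec:stencils}

This section recalls what we need from~\cite{AG21} and explains how to pass between graphs and stencils.

\subsection{Visible rank and tensor products}

\begin{defn}[Visible rank]
A \emph{triangular sequence} in a stencil $A$ is a list of row--column pairs $(r_1,c_1),\dots,(r_k,c_k)$, called \emph{pivots}, such that $A[r_p,c_p]=\star$ for all $p$ and $A[r_q,c_p]=0$ for all $p<q$. The \emph{visible rank} $\vrk(A)$ is the largest length of a triangular sequence.
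\end{defn}

The rows of a triangular sequence are automatically distinct, and so are its columns. This definition is equivalent to the one in~\cite{AG21} by Section~2.3 of that paper. Visible rank cannot increase when we pass to a submatrix, and it is additive over block-diagonal sums. Reversing a sequence shows that $\vrk(A^{\mathsf T})=\vrk(A)$.

\begin{defn}[Tensor product]
The stencil $A\otimes B$ has a $\star$ in row $(r,i)$ and column $(c,j)$ exactly when $A[r,c]=B[i,j]=\star$.
\end{defn}

Listing pairs of pivots lexicographically gives $\vrk(A\otimes B)\ge\vrk(A)\vrk(B)$.

\subsection{From graphs to stencils and back}

Put $N_G[u,v]=\star$ if and only if $u\in N[v]$, and $A_G[u,v]=\star$ if and only if $u\in N(v)$.

\begin{lemma}\label{lem:dictionary}
We have $\gr(G)=\vrk(N_G)$ and $\grt(G)=\vrk(A_G)$. Moreover, $N_{G\boxtimes H}=N_G\otimes N_H$ and $A_{G\times H}=A_G\otimes A_H$.
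\end{lemma}
\begin{proof}
The pairs $(u_p,v_p)$ form a triangular sequence in $N_G$ exactly when each $u_p$ lies in $N[v_p]$ and in none of $N[v_1],\dots,N[v_{p-1}]$. The same holds for $A_G$ and open neighborhoods. The last two identities restate the definitions of the products.
\end{proof}

In the other direction, let $B$ be a stencil with a $\star$ in every row and column. Let $\Bip(B)$ be the bipartite graph on the rows and columns of $B$ whose edges are the $\star$'s. Let $\Cob(B)$ be obtained from $\Bip(B)$ by turning both sides into cliques. Writing $\star$ for an all-$\star$ block,
\[
A_{\Bip(B)}=\begin{pmatrix}0&B\\ B^{\mathsf T}&0\end{pmatrix},
\qquad
N_{\Cob(B)}=\begin{pmatrix}\star&B\\ B^{\mathsf T}&\star\end{pmatrix}.
\]

\begin{lemma}\label{lem:symmetrize}
For every such $B$ and every graph $G$:
\begin{enumerate}
\item[(a)] $\gr(\Cob(B))\le\vrk(B)+2$ and $\gr(G\boxtimes\Cob(B))\ge\vrk(N_G\otimes B)$.
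\item[(b)] $\grt(\Bip(B))=2\vrk(B)$ and $\grt(G\times\Bip(B))=2\vrk(A_G\otimes B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $v_1,\dots,v_k$ be a sequence in $\Cob(B)$ in which every vertex dominates something new. One vertex from each clique suffices to dominate the whole graph, so $v_1,\dots,v_{k-1}$ lie in the same clique. That clique is dominated by $v_1$. Hence each of $v_2,\dots,v_{k-1}$ dominates a new vertex of the other clique, and we obtain a triangular sequence of length $k-2$ in $B$ or in $B^{\mathsf T}$. The second inequality holds because $B$ is a submatrix of $N_{\Cob(B)}$.

(b) Up to permutations of rows and columns, $A_{\Bip(B)}$ is the block-diagonal sum of $B$ and $B^{\mathsf T}$. Since $A_G$ is symmetric, $A_G\otimes A_{\Bip(B)}$ is likewise the sum of $A_G\otimes B$ and its transpose.
\end{proof}

\section{Products with a Fixed Factor}\label{sec:formula}

Here we show that $\sup_B\vrk(A\otimes B)/\vrk(B)=\cov(A)$ for every nonzero stencil $A$, and then return to graphs.

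\subsection{The upper bound}

\begin{prop}\label{prop:cover}
For all stencils $A$ and $B$, we have $\vrk(A\otimes B)\le\cov(A)\vrk(B)$.
\end{prop}
\begin{proof}
Take a triangular sequence $\big((r_p,i_p),(c_p,j_p)\big)_{p\le k}$ in $A\otimes B$. For a rectangle $R$ of $A$, let $I_R$ be the set of $p$ with $(r_p,c_p)\in R$. If $p<q$ both lie in $I_R$, then $A[r_q,c_p]=\star$, and so $B[i_q,j_p]=0$. The pairs $(i_p,j_p)$ with $p\in I_R$ thus form a triangular sequence in $B$, which gives $|I_R|\le\vrk(B)$. If $(\lambda_R)$ is an optimal fractional cover, then
\[
k\le\sum_R\lambda_R|I_R|\le\cov(A)\vrk(B).\qedhere
\]
\end{proof}

\subsection{A matching construction}

We will list $\star$'s of $A$ in a long sequence, and give $B$ exactly the zeros needed to make that sequence triangular in $A\otimes B$. The order of the list matters. Repeating each $\star$ in long runs prevents the pivots of $B$ from pairing the row of one $\star$ with the column of another too often. Cycling through the $\star$'s many times then forces most pivots to come from rectangles of $A$.

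\begin{prop}\label{prop:construction}
Let $E$ be a nonempty set of $\star$-entries of $A$ with positive integer weights $w(e)$ of total $W$. Suppose that every rectangle of $A$ contains weight at most $\rho$. Then for every $s\ge1$ there is a square stencil $B$ of order $s^2W$, with $\star$'s on and above the diagonal, such that
\[
\vrk(A\otimes B)\ge s^2W
\qquad\text{and}\qquad
\vrk(B)\le s^2\rho+sW+(s+1)|E| .
\]
\end{prop}
\begin{proof}
Split the positions $1,\dots,s^2W$ into $s$ consecutive \emph{rounds} of length $sW$. Split each round into consecutive \emph{runs}, one of length $s\,w(e)$ for each $e\in E$, and call $e$ the \emph{type} of that run. Let $(r(i),c(i))$ be the type of the run containing position $i$. Define
\[
B[i,j]=0\quad\Longleftrightarrow\quad j<i\ \text{ and }\ A[r(i),c(j)]=\star .
\]
For $j<i$, one of $A[r(i),c(j)]$ and $B[i,j]$ is zero. So the pivots $\big((r(i),i),(c(i),i)\big)$, in increasing order of $i$, form a triangular sequence in $A\otimes B$. This is the first inequality.

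For the second, let $(i_1,j_1),\dots,(i_k,j_k)$ be a triangular sequence in $B$. Then
\begin{equation}\label{eq:later}
j_p<i_q\quad\text{and}\quad A[r(i_q),c(j_p)]=\star\qquad\text{for all } p<q .
\end{equation}
We discard pivots in three steps.

First, discard the pivots with $j_p<i_p$. Such a pivot has $A[r(i_p),c(j_p)]=0$, because $B[i_p,j_p]=\star$. By~\eqref{eq:later}, no later pivot has $r(i_q)=r(i_p)$. The function $r$ takes at most $|E|$ values, so we discard at most $|E|$ pivots.

The remaining pivots define intervals $[i_p,j_p]$, which by~\eqref{eq:later} are disjoint and appear in increasing order. Second, discard the pivots whose interval meets more than one run. There are $s|E|$ runs, so we discard fewer than $s|E|$ pivots. Each pivot that is left lies in one run, and hence has a type and a round. A run of type $e$ contains at most $s\,w(e)$ of these pivots.

Third, for each type that still occurs, discard its pivots in the last round in which it occurs. This removes at most $sW$ pivots.

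Now fix a round, and let $(r,c)$ and $(r',c')$ be the types of two surviving pivots in it. Some pivot of type $(r',c')$ was discarded from a later round in the third step, so~\eqref{eq:later} gives $A[r',c]=\star$. The types that survive in this round therefore lie in a common rectangle of $A$. Their total weight is at most $\rho$, so the round contains at most $s\rho$ surviving pivots. Summing over the $s$ rounds and adding back the discarded pivots gives the bound.
\end{proof}

\subsection{Consequences for graphs}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $A$ be $N_G$ or $A_G$. Lemma~\ref{lem:dictionary} and Proposition~\ref{prop:cover} show that the relevant supremum is at most $\cov(A)$. By linear programming duality, there is a nonnegative rational weighting of the $\star$'s of $A$ with total $\cov(A)$ that gives each rectangle weight at most $1$. Clearing denominators yields weights as in Proposition~\ref{prop:construction} with $W/\rho=\cov(A)$. Let $B$ be the resulting stencil, and take $H=\Cob(B)$ or $H=\Bip(B)$, respectively. By Lemma~\ref{lem:symmetrize}, the ratio for this $H$ is at least
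\[
\frac{s^2W}{s^2\rho+sW+(s+1)|E|+2},
\]
which tends to $\cov(A)$ as $s\to\infty$. The two characterizations now follow from super-multiplicativity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The stencil $A_{K_3}$, indexed by $\Z_3$, has zeros exactly on the diagonal. No rectangle contains two of its three entries $(i,i+1)$. Apply Proposition~\ref{prop:construction} with $W=|E|=3$, $\rho=1$ and $s=13$. We get a stencil $B$ of order $507$ with $\vrk(B)\le250$ and $\vrk(A_{K_3}\otimes B)\ge507$. As $\grt(K_3)=2$, the graph $\Bip(B)$ proves (b).

The stencil $N_{C_4}$ has exactly one zero in each row and column, so it contains a permuted copy of $A_{K_3}$. As $\gr(C_4)=2$ and $\gr(\Cob(B))\le252$, the graph $\Cob(B)$ proves (a).

For (c), let $n\ge5$. The first vertex of a sequence in $C_n$ dominates three vertices, so $\gr(C_n)\le n-2$. If the entries $(i,i+1)$ and $(j,j+1)$ of $N_{C_n}$ lie in one rectangle, then $j-i$ belongs to both $\{-2,-1,0\}$ and $\{0,1,2\}$ modulo $n$. This forces $i=j$, and so $\cov(N_{C_n})\ge n$. Now apply Theorem~\ref{thm:formula}.

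For (d), let $a=2\lceil3\log n\rceil$, and let $A$ be $N_G$ or $A_G$. A constant $a\times a$ submatrix of $A$ gives two disjoint sets of $a/2$ vertices with all or none of the edges between them. The probability that such sets exist is at most $2n^a2^{-a^2/4}=o(1)$. If they do not exist, then $\vrk(A)<2a$, because a triangular submatrix of order $2a$ contains an $a\times a$ block of zeros. In that case every rectangle also has at most $an$ entries. With probability $1-o(1)$ there are at least $n^2/3$ entries equal to $\star$, and then $\cov(A)/\vrk(A)\ge n/(6a^2)$. Theorem~\ref{thm:formula} finishes the proof.
\end{proof}

\section{Exponential Gaps for Squares}\label{sec:gap}

The stencils of~\cite{AG21} have, for each column, two rows whose supports meet only in that column. A tournament supplies such a pair of rows, one in a stencil $T$ and one in $T^{\mathsf T}$. This suits our purpose, since the graphs of Section~\ref{sec:stencils} contain both $T$ and $T^{\mathsf T}$.

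\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Choose a uniformly random tournament on $\{1,\dots,n\}$, and put $T[i,j]=\star$ if $i=j$ or $i\to j$. Fix $k$ distinct rows and $k$ distinct columns, in order. To form a triangular sequence they need $\binom k2$ specified entries to vanish. This is impossible if one of those entries is diagonal, or if two of them are transposes of each other. Otherwise the entries are independent and all vanish with probability $2^{-\binom k2}$. Therefore
\[
\Pr[\vrk(T)\ge k]\le n^{2k}\,2^{-\binom k2},
\]
which is less than $1$ for $k=\lfloor4\log n\rfloor+2$. Fix a tournament with $\vrk(T)\le4\log n+1$.

The entry of $T\otimes T^{\mathsf T}$ in row $(i,i)$ and column $(j,j)$ is a $\star$ exactly when $T[i,j]=T[j,i]=\star$, that is, when $i=j$. Thus $\vrk(T\otimes T^{\mathsf T})\ge n$. Let $G=\Cob(T)$ and $G'=\Bip(T)$. The upper bounds follow from Lemma~\ref{lem:symmetrize}. So do the lower bounds, because $N_G$ and $A_{G'}$ both contain $T^{\mathsf T}$.
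\end{proof}

\begin{prop}\label{prop:limits}
If $\vrk(A)=a$, $\vrk(B)=b$ and $A$ has $n$ columns, then $\vrk(A\otimes B)\le nb$ and $\vrk(A\otimes B)<\binom{a+b}{a}$.
\end{prop}
\begin{proof}
The first bound appears in~\cite{AG21}, and it also follows from Proposition~\ref{prop:cover} since $\cov(A)\le n$. For the second, take a triangular sequence in $A\otimes B$. Color a pair $p<q$ red if the entry of $A$ in the row of pivot $q$ and the column of pivot $p$ is zero, and blue otherwise. A red clique gives a triangular sequence in $A$, and a blue clique gives one in $B$. So there is no red $K_{a+1}$ and no blue $K_{b+1}$, and the Erd\H{o}s--Szekeres bound $R(a+1,b+1)\le\binom{a+b}{a}$ applies.
\end{proof}

\section{Tensor Powers and the Word Problem}\label{sec:powers}

We now prove Theorem~\ref{thm:undecidable} by attaching a stencil to a group presentation. If the generators remain distinct in a torsion-free group, then the visible rank of its $m$th power is $3^m$ for every $m$. If the relations force two generators to be equal, then some power has a longer triangular sequence.

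\subsection{The stencil of a presentation}

\begin{defn}[Triangle presentation]
A \emph{triangle presentation} consists of a finite alphabet $S$, an involution $a\mapsto\bar a$ of $S$, a letter $\iota=\bar\iota$, and a set $\R\subseteq S^3$ of \emph{relators}. We require $\R$ to contain $(\iota,a,\bar a)$ for all $a \in S$, and to be closed under cyclic shifts and under $(a,b,c)\mapsto(\bar c,\bar b,\bar a)$. The associated group is
\[
\Gamma=\langle\, S \mid \iota=1,\ \ abc=1\text{ for all }(a,b,c)\in\R\,\rangle .
\]
\end{defn}

The stencil $P$ of a triangle presentation has a \emph{unit row} and a \emph{unit column} for each $\kappa\in\Z_3$. It also has a row for each $(\kappa,a)\in\Z_3\times S$, and a column for each relator. Its entries are as follows.
\begin{center}
\begin{tabular}{l|ll}
 & unit column $\lambda$ & column $(a_0,a_1,a_2)\in\R$\\ \hline
unit row $\kappa$ & $\star$ iff $\lambda=\kappa$ & always $\star$\\
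row $(\kappa,a)$ & $\star$ iff $\lambda\in\{\kappa,\kappa+1\}$ & $\star$ iff $a\ne a_\kappa$
\end{tabular}
\end{center}
The unit rows and columns show that $\vrk(P)\ge3$.

\subsection{Witnesses over group algebras}

Let $\Lambda$ be a countable group. Its group algebra $\C\Lambda$ acts on $\ell^2(\Lambda)$ by left multiplication. We use one standard fact about von Neumann dimension~\cite[Chapter~1]{Luc02}: \emph{if a $K\times N$ matrix over $\C\Lambda$ defines an injective map $\ell^2(\Lambda)^N\to\ell^2(\Lambda)^K$, then $N\le K$.} Indeed, the polar part $V$ of this map is an isometry with entries in the group von Neumann algebra, so the canonical trace gives $N=\operatorname{tr}V^*V=\operatorname{tr}VV^*\le K$.

\begin{defn}[Witness]
A \emph{witness of rank $k$} for a stencil $A$ assigns a row vector $y_r\in(\C\Lambda)^k$ to each row $r$ and a column vector $x_c\in(\C\Lambda)^k$ to each column $c$. We require that $y_rx_c=0$ when $A[r,c]=0$, and that $y_rx_c$ is injective on $\ell^2(\Lambda)$ when $A[r,c]=\star$.
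\end{defn}

\begin{lemma}\label{lem:witness}
If $A$ has a witness of rank $k$, then $\vrk(A^{\otimes m})\le k^m$ for all $m$.
\end{lemma}
\begin{proof}
A tensor product of injective bounded operators on Hilbert spaces is injective. So tensor products of the given vectors form a witness of rank $k^m$ for $A^{\otimes m}$, over the group $\Lambda^m$. Given a triangular sequence of length $N$, collect its row vectors in a matrix $Y$ and its column vectors in a matrix $X$. Then $YX$ is triangular with injective diagonal entries, and is therefore injective. Hence the $k^m\times N$ matrix $X$ is injective, and $N\le k^m$.
\end{proof}

\begin{prop}\label{prop:distinct}
Suppose that some homomorphism from $\Gamma$ to a countable torsion-free group $\Lambda$ sends the letters of $S$ to distinct elements. Then $\gr(\Cob(P)^{\boxtimes m})=3^m$ and $\grt(\Bip(P)^{\times m})=6^m$ for all $m$.
\end{prop}
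\begin{proof}
The lower bounds follow from $\vrk(P)\ge3$ and super-multiplicativity. For the upper bounds we construct witnesses, identifying each letter with its image in $\Lambda$.

We start with $P$. Give its unit rows and columns the standard basis vectors $\varepsilon_0,\varepsilon_1,\varepsilon_2$. Give the row $(\kappa,a)$ the vector $y=\varepsilon_\kappa-a\varepsilon_{\kappa+1}$, and give the column $(a_0,a_1,a_2)$ the vector $x=(1,\,a_1a_2,\,a_2)^{\mathsf T}$. The coordinates of $x$ satisfy $x(\kappa)=a_\kappa\, x(\kappa+1)$ for all $\kappa\in\Z_3$, so
\[
yx=(a_\kappa-a)\,x(\kappa+1).
\]
Thus every product $y_rx_c$ is zero when $P[r,c]=0$. When $P[r,c]=\star$, it has the form $\pm g$ or $g-h$ with $g\ne h$ in $\Lambda$. If $(g-h)\xi=0$, then $\xi\in\ell^2(\Lambda)$ is constant on the orbits of $h^{-1}g$. These orbits are infinite, so $\xi=0$. We therefore have a witness for $P$. The adjoints of its entries have the same form, so they too are injective when nonzero.

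For $A_{\Bip(P)}$, give the vertex $r$ the row vector $(y_r,0)$ and the column vector $(0,y_r^*)$. Give the vertex $c$ the row vector $(0,x_c^*)$ and the column vector $(x_c,0)$. This is a witness of rank $6$.

For $N_{\Cob(P)}$, let $M$ be the scalar matrix with $M_{ij}=10^{i+3j}(1+\delta_{ij})$ for $i,j\in\{0,1,2\}$. Its inverse has entries $10^{-3i-j}(\delta_{ij}-\tfrac14)$. In each of these two matrices, all entries are nonzero and any two differ in absolute value by a factor greater than $2$. Give the vertex $r$ the vectors $y_r$ and $My_r^*$, and give the vertex $c$ the vectors $x_c^*M^{-1}$ and $x_c$. The entries between the two cliques are $y_rx_c$ and $(y_rx_c)^*$, as required. The entries inside the cliques are $y_rMy_{r'}^*$ and $x_c^*M^{-1}x_{c'}$. Each of these is a nonempty sum of unitaries whose coefficients are distinct entries of $M$ or of $M^{-1}$. The largest coefficient exceeds the sum of the others in absolute value, so the sum is invertible. This is a witness of rank $3$.

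Lemmas~\ref{lem:dictionary} and~\ref{lem:witness} now give the upper bounds.
\end{proof}

\subsection{A labeled sphere}

We next draw a derivation of an equality between letters on a sphere whose triangles fit into a hypercube.

Let $n=2^h$ with $h\ge1$. Glue two copies of the $n\times n$ square grid, called \emph{sheets}, along their boundaries. Cut every square into four triangles by joining its center to its corners. The result is a triangulation $\Sigma_n$ of the sphere with $8n^2=2^d$ triangles, where $d=2h+3$. Color the grid point $(p,q)$ with $(p+q)\bmod2$ and color the centers with $2$. Every triangle then has one vertex of each color in $\Z_3$. We write $\kappa(v)$ for the color of $v$, and say that an edge has \emph{class} $\kappa$ if its ends have colors $\kappa$ and $\kappa+1$.

\begin{lemma}\label{lem:cube}
There is a bijection $\varphi$ from the triangles of $\Sigma_n$ to $\{0,1\}^d$ with two properties. Triangles that share an edge have images differing in exactly one bit. The triangles containing any given vertex $v$ are mapped onto a subcube $Q_v$.
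\end{lemma}
\begin{proof}
Let $g:\{0,\dots,n-1\}\to\{0,1\}^h$ be a Gray code, that is, a bijection whose consecutive values differ in one bit. A triangle is determined by a square $[i,i+1]\times[j,j+1]$, a sheet $\sigma\in\{0,1\}$ and a side of that square. Encode a vertical side by $00$ or $11$ according to the parity of its first coordinate. Encode a horizontal side by $01$ or $10$ according to the parity of its second coordinate. Every vertical code differs from every horizontal code in one bit. Let $\varphi$ be the concatenation of $g(i)$, $g(j)$, $\sigma$ and the side code.

Crossing an edge at a center changes one bit of the side code. Crossing an interior grid edge changes one bit of $g(i)$ or $g(j)$, and crossing a boundary edge changes $\sigma$. In each case nothing else changes.

The triangles at a center are obtained by letting the side code vary freely. The triangles at a grid point $(p,q)$ are obtained from four independent choices: $i\in\{p-1,p\}$ within range, $j\in\{q-1,q\}$ within range, a sheet containing the point, and the vertical or the horizontal side through the point. Each choice gives either one string or two strings that differ in one bit, and these strings do not depend on the other choices. So the image is a subcube.
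\end{proof}

A \emph{labeling} assigns a relator $\tau_f=(a_0,a_1,a_2)$ to every triangle $f$. We say that $f$ \emph{writes} $a_\kappa$ on its edge of class $\kappa$. An edge is \emph{faulty} if its two triangles write different letters on it.

\begin{lemma}\label{lem:sphere}
If two distinct letters $u,u'\in S$ are equal in $\Gamma$, then some $\Sigma_n$ has a labeling with exactly one faulty edge.
\end{lemma}
\begin{proof}
A \emph{move} replaces two adjacent letters $ab$ of a word by $\bar c\,\iota$, or the reverse, where $(a,b,c)\in\R$. Examples are $\iota b\leftrightarrow b\iota$ and $a\bar a\leftrightarrow\iota\iota$. Words modulo moves and trailing $\iota$'s form a group under concatenation, and this group satisfies the defining relations of $\Gamma$. So for a large enough power of two $n$, there are words
\[
w_0=u\,\iota^{n-1},\quad w_1,\quad\dots,\quad w_n=u'\iota^{n-1}
\]
of length $n$ in which consecutive words are equal or differ by one move.

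We label directed edges, with the convention that reversing an edge replaces its label $a$ by $\bar a$. On the first sheet, write $w_q$ from left to right along the $q$th horizontal line. If two consecutive lines differ by a move $ab\leftrightarrow\bar c\,\iota$, take the vertical edge between the two affected squares, direct it away from the line carrying $ab$, and label it $b$. Label all other vertical edges $\iota$. On the second sheet, write $w_0$ on every horizontal line and $\iota$ on every vertical edge. The two sheets agree along their common boundary, except on the first edge of line $n$.

Every square now has corners $P_0,P_1,P_2,P_3$, in cyclic order, for which the edges $P_0P_1$, $P_1P_2$, $P_2P_3$, $P_3P_0$ are labeled $\iota,a,b,c$ with $(a,b,c)\in\R$. Label the edges from its center to $P_0,P_1,P_2,P_3$ by $\iota,\iota,a,\bar c$. The four triangles then read $(\iota,\iota,\iota)$, $(\iota,a,\bar a)$, $(a,b,c)$ and $(\bar c,c,\iota)$, all of which are relators. Finally, let $\tau_f$ be the triple read around $f$ in the color order $0\to1\to2\to0$. It lies in $\R$ by the closure properties. The only faulty edge is the one on which the sheets disagree.
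\end{proof}

\subsection{One extra pivot}

\begin{prop}\label{prop:excess}
If two distinct letters are equal in $\Gamma$, then $\vrk(P^{\otimes m})>3^m$ for some $m$.
\end{prop}
\begin{proof}
Take the labeling of Lemma~\ref{lem:sphere}. Let $e_0$ be its faulty edge, and let $f_0,f_1$ be the triangles at $e_0$.

Let $U$ be the submatrix of $P$ whose rows are the unit rows $0,1$ and the row $\Delta=(0,\iota)$, and whose columns are the unit columns $0,1$ and the column $\square=(\iota,\iota,\iota)$. Its only zeros are at $(0,1)$, $(1,0)$ and $(\Delta,\square)$. Reading $\square$ as a free coordinate, we identify the columns of $U^{\otimes d}$ with the subcubes $Q$ of $\{0,1\}^d$. A row without $\Delta$ is a point $z$ of the cube, and it has a $\star$ in column $Q$ if and only if $z\in Q$. A row with exactly one $\Delta$ is a pair $\{z,z'\}$ of adjacent points, and it has a $\star$ in column $Q$ if and only if exactly one of $z,z'$ lies in $Q$.

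A \emph{corner} of $\Sigma_n$ is a pair $(v,f)$ with $v$ a vertex of the triangle $f$. Using Lemma~\ref{lem:cube}, we name the following rows and columns of $P\otimes U^{\otimes d}$.
\begin{itemize}
\item A vertex $v$ has the column $(\kappa(v),Q_v)$, and a triangle $f$ has the column $(\tau_f,\{\varphi(f)\})$.
\item A corner $(v,f)$ has the row $(\kappa(v),\varphi(f))$ and the column $(\kappa(v),\{\varphi(f)\})$.
\item An edge of class $\kappa$ between triangles $f$ and $f'$ has the row $\big((\kappa,a),\{\varphi(f),\varphi(f')\}\big)$, where $a$ is the letter written on it. For $e_0$ we use the letter written by $f_0$.
\end{itemize}
Their entries satisfy the following.
\begin{enumerate}
\item[(i)] Among the vertex and triangle columns, the row of a corner $(v,f)$ has $\star$'s exactly at $v$ and $f$. This is because $v$ is the only vertex of $f$ with color $\kappa(v)$.
\item[(ii)] Every edge row is zero on every vertex column. For an edge of class $\kappa$ between $f$ and $f'$, a $\star$ would require a vertex of color $\kappa$ or $\kappa+1$ lying in exactly one of $f,f'$. But a vertex of $f$ or $f'$ with such a color is an end of the edge, and lies in both.
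\item[(iii)] The only $\star$ between edge rows and triangle columns is at $(e_0,f_1)$. A $\star$ requires the triangle to contain the edge and to write on it a letter different from that of the row.
\item[(iv)] Among the edge rows, the column of a corner $(v,f)$ has $\star$'s exactly at the two edges of $f$ that contain $v$.
\end{enumerate}

We build a triangular sequence in three stages. First, consider the connected graph on the vertices and triangles of $\Sigma_n$ in which each corner $(v,f)$ joins $v$ to $f$. Choose a spanning tree rooted at $f_1$, and list its other nodes with children before parents. For each node, take as pivot its column together with the row of the corner leading to its parent. By (i), this row is zero on all earlier columns.

Second, append the pivot $(e_0,f_1)$. This is allowed by (ii) and (iii).

Third, consider the connected graph on the edges of $\Sigma_n$ in which each corner $(v,f)$ joins the two edges of $f$ at $v$. Choose a spanning tree rooted at $e_0$, and list its other nodes with parents before children. For each node, take as pivot its row together with the column of the corner leading to its parent. By (ii) and (iii), these rows are zero on the columns of the first two stages. By (iv), each new column is zero on all later rows.

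Let $V$, $E$ and $F$ count the vertices, edges and triangles of $\Sigma_n$. Since $V-E+F=2$ and $2E=3F$, the length of our sequence is
\[
(V+F-1)+1+(E-1)=2E+1=3F+1=3\cdot2^d+1 .
\]

It remains to use the rest of $P^{\otimes(d+1)}$. There are $3^{d+1}-3\cdot2^d$ strings in $\Z_3^{d+1}$ with a $2$ among their last $d$ coordinates. Each names a product of unit rows and a product of unit columns, and together these form a diagonal submatrix. The rows $0,1,\Delta$ of $P$ are zero on the unit column $2$, so we may place these pivots in front of our sequence. The total length is $3^{d+1}+1$.
\end{proof}

\subsection{The reduction}

We use the Novikov--Boone theorem in the following form: \emph{there is a finitely presented torsion-free group $\Gamma_0$ whose word problem is undecidable.} The group in~\cite[Chapter~12]{Rot95} is an example, since it is built from a free group by HNN extensions; see also~\cite{CM99}.

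\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Fix a finite set $S_0\subseteq\Gamma_0$ that is closed under inverses and contains the identity $\iota$, the generators, and the values of all prefixes of the defining relators. Let $\R_0$ be the set of triples in $S_0^3$ with product $1$. These data do not depend on the input, and the relations in $\R_0$ imply the defining relations of $\Gamma_0$. Let $\Lambda=\Gamma_0\times\langle z\rangle$, with $z$ of infinite order. This group is torsion-free.

Let $w=s_1\cdots s_\ell$ be a nonempty word in the generators and their inverses. We add the following letters to $S_0$, each with a value in $\Lambda$:
\begin{itemize}
\item $[sz]$ for $s\in S_0$, with value $sz$, where we write $z_1$ for $[\iota z]$;
\item $z_j$ for $2\le j\le\ell+1$, with value $z^j$, where we write $p_0$ for $z_{\ell+1}$;
\item $p_j$ for $1\le j\le\ell$, with value $s_1\cdots s_j\,z^{\ell+1+j}$;
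\item $q$, with value $z^{2\ell+1}$.
\end{itemize}
We also add a formal inverse of each new letter. To $\R_0$ we add the relations
\[
s\,z_1=[sz],\quad z_1s=[sz]\quad(s\in S_0),\qquad
z_jz_1=z_{j+1},\quad p_{j-1}[s_jz]=p_j\quad(1\le j\le\ell),\qquad
p_0z_\ell=q,
\]
recording a relation $ab=c$ as the triple $(a,b,\bar c)$. Adding the triples $(\iota,a,\bar a)$ and closing under shifts and inversion gives a triangle presentation. Its stencil $P$ is computable from $w$.

The values satisfy all of these relations, so they define a homomorphism $\Gamma\to\Lambda$. Comparing exponents of $z$, we see that different letters have different values, except possibly for the pairs $p_\ell,q$ and $\bar p_\ell,\bar q$.

If $w\ne1$ in $\Gamma_0$, then these pairs have different values too. By Proposition~\ref{prop:distinct}, $\gr(\Cob(P)^{\boxtimes m})=3^m$ and $\grt(\Bip(P)^{\times m})=6^m$ for all $m$.

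If $w=1$ in $\Gamma_0$, then $w=1$ in $\Gamma$ as well, and so $p_\ell=p_0\,w\,z_1^\ell=q$ in $\Gamma$. By Proposition~\ref{prop:excess}, $\vrk(P^{\otimes m})>3^m$ for some $m$. Since $N_{\Cob(P)}$ contains $P$, we get $\gr(\Cob(P)^{\boxtimes m})>3^m$. Up to permutations, $A_{\Bip(P)}^{\otimes m}$ is a block-diagonal sum of $2^m$ tensor products of copies of $P$ and $P^{\mathsf T}$. Each has visible rank at least $3^m$, and one of them is $P^{\otimes m}$. Hence $\grt(\Bip(P)^{\times m})>6^m$.

An algorithm for the first problem in the theorem would now solve the word problem of $\Gamma_0$. Given $w$, compute $\gr(\Cob(P))$. If it is not $3$, then $w=1$. If it is $3$, then $w\ne1$ exactly when all powers of $\Cob(P)$ have the predicted value. The same argument with $\Bip(P)$ handles the second problem.
\end{proof}

\section{Further Directions and Discussion}\label{sec:further}

The two conjectures are false, and Theorem~\ref{thm:formula} says which graphs satisfy them against every other factor. Several natural questions remain.

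\begin{enumerate}
\item The graph $H$ in Corollary~\ref{cor:examples}(a) has $1014$ vertices, and we made no attempt to optimize it. What is the smallest counterexample to~\eqref{eq:strong}?

\item By~\cite{BDKW21} and Theorem~\ref{thm:formula}, every forest satisfies $\gr(G)=\cov(N_G)$. Which graphs satisfy this equality on all of their induced subgraphs? Corollary~\ref{cor:examples}(c) shows that they must be chordal.

\item For factors on at most $n$ vertices, the largest ratio between the two sides of~\eqref{eq:strong} is $\Omega(n/\log^2n)$ by Theorem~\ref{thm:gap} and $O(n/\log n)$ by Proposition~\ref{prop:limits}. What is its exact order?

\item Theorem~\ref{thm:undecidable} concerns exact equality, and the excess that we construct is tiny. Can $\lim_{m}\gr(G^{\boxtimes m})^{1/m}$ be approximated by an algorithm to any given accuracy?
\end{enumerate}

\begin{thebibliography}{BGMRR14}

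\bibitem[AG21]{AG21}
O.~Alrabiah and V.~Guruswami.
Visible rank and codes with locality.
In \emph{APPROX/RANDOM}, 2021. Full version on arXiv.

\bibitem[AL06]{AL06}
N.~Alon and E.~Lubetzky.
The Shannon capacity of a graph and the independence numbers of its powers.
\emph{IEEE Trans. Inform. Theory}, 52, 2006.

\bibitem[AO95]{AO95}
N.~Alon and A.~Orlitsky.
Repeated communication and Ramsey graphs.
\emph{IEEE Trans. Inform. Theory}, 41, 1995.

\bibitem[BDKW21]{BDKW21}
K.~Bell, K.~Driscoll, E.~Krop, and K.~Wolff.
Grundy domination of forests and the strong product conjecture.
\emph{Electron. J. Combin.}, 28(2), 2021.

\bibitem[BGI$^+$25]{BGILPS25}
K.~B\'erczi, B.~Geh\'er, A.~Imolay, L.~Lov\'asz, C.~Padr\'o, and T.~Schwarcz.
Interaction between skew-representability, tensor products, extension properties, and rank inequalities in matroid theory.
arXiv preprint, 2025.

\bibitem[BBG$^+$16]{B+16}
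B.~Bre\v{s}ar, Cs.~Bujt\'as, T.~Gologranc, S.~Klav\v{z}ar, G.~Ko\v{s}mrlj, B.~Patk\'os, Zs.~Tuza, and M.~Vizer.
Dominating sequences in grid-like and toroidal graphs.
\emph{Electron. J. Combin.}, 23(4), 2016.

\bibitem[BBG$^+$21]{B+21}
B.~Bre\v{s}ar, Cs.~Bujt\'as, T.~Gologranc, S.~Klav\v{z}ar, G.~Ko\v{s}mrlj, T.~Marc, B.~Patk\'os, Zs.~Tuza, and M.~Vizer.
On Grundy total domination number in product graphs.
\emph{Discuss. Math. Graph Theory}, 41, 2021.

\bibitem[BGM$^+$14]{BGMRR14}
B.~Bre\v{s}ar, T.~Gologranc, M.~Milani\v{c}, D.~F. Rall, and R.~Rizzi.
Dominating sequences in graphs.
\emph{Discrete Math.}, 336, 2014.

\bibitem[BHR16]{BHR16}
B.~Bre\v{s}ar, M.~A. Henning, and D.~F. Rall.
Total dominating sequences in graphs.
\emph{Discrete Math.}, 339, 2016.

\bibitem[CM99]{CM99}
D.~J. Collins and C.~F. Miller~III.
The word problem in groups of cohomological dimension 2.
In \emph{Groups St Andrews 1997 in Bath}. Cambridge University Press, 1999.

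\bibitem[HS22]{HS22}
R.~Herrman and S.~G.~Z. Smith.
A proof of the Grundy domination strong product conjecture.
arXiv preprint, 2022.

\bibitem[KKN95]{KKN95}
M.~Karchmer, E.~Kushilevitz, and N.~Nisan.
Fractional covers and communication complexity.
\emph{SIAM J. Discrete Math.}, 8, 1995.

\bibitem[KY22]{KY22}
L.~K\"uhne and G.~Yashfe.
On entropic and almost multilinear representability of matroids.
arXiv:2206.03465, 2022.

\bibitem[Lin19]{Lin19}
J.~C.-H. Lin.
Zero forcing number, Grundy domination number, and their variants.
\emph{Linear Algebra Appl.}, 563, 2019.

\bibitem[L\"uc02]{Luc02}
W.~L\"uck.
\emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}.
Springer, 2002.

\bibitem[Ros67]{Ros67}
M.~Rosenfeld.
On a problem of C.~E. Shannon in graph theory.
\emph{Proc. Amer. Math. Soc.}, 18, 1967.

\bibitem[Rot95]{Rot95}
J.~J. Rotman.
\emph{An Introduction to the Theory of Groups}, fourth edition.
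Springer, 1995.

\end{thebibliography}

\end{document}
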